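\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\SIR}{\mathrm{SIR}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A short proof of the uplink SIR limit for multi-antenna cellular networks with co-operative base stations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the uplink of a cellular network in which $K$ base stations (BSs), with $L$ antennas each, jointly apply a linear minimum-mean-square-error (MMSE) receiver against a planar Poisson field of interferers. Govindasamy and Bergel used limit theorems for large random matrices to show that the normalized signal-to-interference ratio (SIR) converges in probability to an explicit constant as $L$ grows. We give a short, self-contained proof of their theorem, for every $K$, every placement of the BSs and every path-loss exponent above two. Removing one mobile bounds a positive moment of an auxiliary SIR, and removing one antenna bounds the mean of its reciprocal. Together the two bounds force convergence, and the parallelogram law carries it over to the actual link. The tools are the Sherman--Morrison formula, the Schur complement and Jensen's inequality. No random-matrix limit theorem, eigenvalue estimate or concentration inequality is needed.
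\end{abstract}

\section{Introduction}

Joint reception at several BSs lets a cellular network pool its antennas to suppress interference. In a user-centric system, each mobile is detected by the $K$ BSs nearest to it. Govindasamy and Bergel \cite{GB} found the SIR and spectral efficiency of such an uplink in closed form, for Poisson-distributed mobiles and a large number of antennas per BS. This work gives an elementary proof of their result.

The case of a single BS is well understood. Tse and Hanly \cite{TH} described the large-system SIR of the MMSE receiver by a fixed-point equation, and Govindasamy, Bliss and Staelin \cite{GBS} obtained the limit for interferers scattered on a plane. Ben Sik Ali, Cardinal and Gagnon \cite{ACG} later found the exact SIR distribution in a Poisson field. These works assume that each interferer reaches all antennas with the same mean power. That assumption fails for $K>1$, since every BS sees a different path loss.

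Large-system results with unequal path losses were developed by Hanly and Tse \cite{HT} and by Bai and Silverstein \cite{BS}. The proof in \cite{GB}, which is the only earlier proof that we know for $K>1$, reduces the problem to the theorem of \cite{BS}. To do so, it truncates the network, adds a regularizing noise, and passes through three successive limits. The reduction takes five lemmas. It also draws on a limit theorem for the smallest eigenvalue of a sample covariance matrix, a limit for the interference from distant mobiles, and an earlier analysis of the single-BS fixed point.

Our proof uses none of these results, but its building blocks are familiar. The trace identity in Appendix~\ref{app:upper} and the effective interference $p/(1+p\beta)$ appear in \cite{TH}. Deleting a row or a column is standard in random matrix theory. For example, Yaskov \cite{Yaskov} combines the trace identity with concentration estimates in a short proof of the Marchenko--Pastur law, and Mourtada \cite{Mourtada} combines it with Jensen's inequality to get a one-sided bound for least squares. Nulling the nearest interferers and then bounding the mean reciprocal SIR is the approach of Jindal, Andrews and Weber \cite{JAW}. Treating an independent part of a channel as noise is common in the study of imperfect channel knowledge, e.g., \cite{HH}. The contributions of this work lie in how these pieces are combined:
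\begin{itemize}
\item We prove the SIR and spectral-efficiency theorems of \cite{GB} from two moment bounds. The bounds are derived directly in the infinite network, and they take the place of all concentration estimates.
\item We show that the Poisson assumption is needed only to fix the asymptotic density of the mobiles.
\end{itemize}

\section{System Model}

The model is that of \cite{GB}. A test mobile at the origin is served by $K$ BSs at fixed positions, whose distances from the origin are $0<r_{0,1}\le\dots\le r_{0,K}$. Each BS has $L$ antennas, and $N=KL$. The interfering mobiles form a homogeneous Poisson point process (PPP) of density $\lambda>0$. Let $r_1\le r_2\le\cdots$ be their distances from the origin, and let $r_{i,k}$ be the distance from mobile $i$ to BS $k$. The numbers $\pi\lambda r_i^2$ are the arrival times of a unit-rate Poisson process. By the strong law of large numbers, with probability 1,
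\begin{align}\label{e:density}
\lim_{i\to\infty}\frac{\pi\lambda r_i^2}{i}=1,\qquad\text{and}\qquad r_{i,k}>0\ \text{ for all } i,k.
\end{align}

Fading is Rayleigh and the path-loss exponent is $\alpha>2$. Thus, given the positions, the channel vectors $h_0,h_1,\ldots\in\mathbb{C}^N$ are independent, with
\begin{align}
h_i\sim\CN(0,\Sigma_i),\qquad \Sigma_i=\diag\big(r_{i,1}^{-\alpha}I_L,\dots,r_{i,K}^{-\alpha}I_L\big).
\end{align}
Here $\CN$ denotes a circularly symmetric complex Gaussian law. In the absence of thermal noise, the SIR of the MMSE receiver and the spectral efficiency are
\begin{align}
\SIR=h_0^\dagger R^{-1}h_0,\qquad R=\sum_{i=1}^\infty h_ih_i^\dagger,\qquad \eta=\log_2(1+\SIR).
\end{align}
Under \eqref{e:density} we have $\sum_i\mathrm{tr}\,\Sigma_i<\infty$, so the series converges almost surely. Any $N$ of the $h_i$ span $\mathbb{C}^N$ almost surely, so $R$ is positive definite and stays so when a term is deleted. In particular, this SIR is the limit of the finite-network SIRs by which it is defined in \cite{GB}. The mean power received from the test mobile is $P_K=\E\|h_0\|^2=L\sum_{k=1}^K r_{0,k}^{-\alpha}$.

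We write $\preceq$ for the positive semidefinite order, which inversion reverses on positive definite matrices. For positive definite $B$, the Sherman--Morrison formula gives
\begin{align}\label{e:SM}
x^\dagger(B+xx^\dagger)^{-1}x=\frac{\gamma}{1+\gamma},\qquad\text{where }\gamma=x^\dagger B^{-1}x.
\end{align}
If $g\sim\CN(0,I_d)$ with $d\ge2$, then $\|g\|^2$ is a Gamma variable of shape $d$, so
\begin{align}\label{e:gamma}
\E\|g\|^{-2}=\frac{1}{d-1}.
\end{align}

\section{SIR and Spectral Efficiency for Arbitrary BS Positions}

\subsection{Convergence of the normalized SIR}

The first assertion below is Theorem 1 of \cite{GB}.

\begin{theorem}\label{t:SIR}
The following limit holds in probability:
\begin{align}\label{e:main}
\lim_{L\to\infty}\frac{\SIR}{(KL)^{\alpha/2-1}P_K}=\left[\frac{\alpha}{2\pi^2\lambda}\sin\left(\frac{2\pi}{\alpha}\right)\right]^{\alpha/2}.
\end{align}
It also holds for every fixed placement of the mobiles that satisfies \eqref{e:density}.
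\end{theorem}

\noindent{\it Proof:} The first assertion follows from the second by conditioning on the PPP and using bounded convergence. We therefore fix a placement satisfying \eqref{e:density}, and all expectations from here on are over the fading. Put
\begin{align}\label{e:tau}
\delta=\frac2\alpha,\qquad C=\frac{2\pi^2\lambda}{\alpha\sin(2\pi/\alpha)},\qquad \tau=N^{\alpha/2-1}C^{-\alpha/2},
\end{align}
so that $C(N\tau)^\delta=N$. Let $p_i=\min_k r_{i,k}^{-\alpha}$ and $q_i=\max_k r_{i,k}^{-\alpha}$. Since $|r_{i,k}-r_i|\le r_{0,K}$,
\begin{align}\label{e:pq}
p_iI\preceq\Sigma_i\preceq q_iI,\qquad p_i\sim q_i\sim(\pi\lambda/i)^{\alpha/2}\quad\text{as } i\to\infty.
\end{align}
The constant $C$ enters through the increasing function
\begin{align}\label{e:phi}
\phi(\beta)=\sum_{i=1}^\infty\frac{p_i\beta}{1+p_i\beta},\qquad\text{which satisfies}\qquad \phi(\beta)\sim C\beta^{\delta}\quad\text{as }\beta\to\infty.
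\end{align}
Indeed, let $M=\pi\lambda\beta^\delta$. By \eqref{e:pq}, the ratio of the $i$-th term to $(1+(i/M)^{\alpha/2})^{-1}$ tends to 1 as $i\to\infty$, uniformly in $\beta$. Each term is at most 1, so comparison with an integral gives $\phi(\beta)\sim M\int_0^\infty(1+x^{\alpha/2})^{-1}dx=M\pi\delta/\sin(\pi\delta)=C\beta^\delta$.

Call $a\in\mathbb{C}^N$ a \emph{probe} if it is independent of $h_1,h_2,\ldots$ and has law $\CN(0,\diag(s_1I_L,\dots,s_KI_L))$, where the $s_k>0$ do not depend on $L$. Its normalized SIR is
\begin{align}
Y(a)=\frac{a^\dagger R^{-1}a}{\tau\,\E\|a\|^2}.
\end{align}
The vector $h_0$ is a probe, and \eqref{e:main} says that $Y(h_0)\to1$. We deduce this from two moment bounds.

\begin{lemma}\label{l:upper}
For a probe $g\sim\CN(0,I_N)$, we have $\limsup_{L\to\infty}\E[Y(g)^\delta]\le1$.
\end{lemma}
{\it Proof:} See Appendix~\ref{app:upper}.

\begin{lemma}\label{l:lower}
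For every probe $a$, we have $\limsup_{L\to\infty}\E[1/Y(a)]\le1$.
\end{lemma}
{\it Proof:} See Appendix~\ref{app:lower}.

The function $f(y)=(y^\delta-1)/\delta+1/y-1$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$, with $f(1)=0$. The two lemmas give $\E f(Y(g))\to0$. By Markov's inequality, $Y(g)\to1$ in probability.

To pass from $g$ to $h_0$, let $c=2r_{0,1}^{-\alpha}$, and take a probe $h'\sim\CN(0,cI-\Sigma_0)$ independent of all the channels. Both $h_0+h'$ and $h_0-h'$ are $\CN(0,cI)$ probes, so $Y(h_0\pm h')\to1$ in probability. Write $Y_0=Y(h_0)$, $Y'=Y(h')$ and $t=P_K/(cN)$, noting that $t\in(0,1)$ does not depend on $L$. The parallelogram law for the form $x^\dagger R^{-1}x$ gives
\begin{align}
Z:=tY_0+(1-t)Y'=\tfrac12\big[Y(h_0+h')+Y(h_0-h')\big]\to1\quad\text{in probability.}
\end{align}
Since $y+1/y-2=(y-1)^2/y\ge0$ for all $y>0$,
\begin{align}
t\,\frac{(Y_0-1)^2}{Y_0}\le (Z-2)+\frac{t}{Y_0}+\frac{1-t}{Y'}.
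\end{align}
Multiply by the indicator of $\{Z\le2\}$ and take expectations. The first term on the right tends to $-1$ by bounded convergence. The other two together have limit superior at most $1$ by Lemma~\ref{l:lower}. Hence $\E[1_{\{Z\le2\}}(Y_0-1)^2/Y_0]\to0$. As $\Pr(Z\le2)\to1$, we conclude that $Y_0\to1$ in probability. \hfill$\blacksquare$

\subsection{Convergence of the spectral efficiency}

Theorem 2 of \cite{GB} now follows directly.

\begin{theorem}\label{t:rate}
Let $\eta_{\mathrm{asym}}=\log_2(1+\tau P_K)$, with $\tau$ as in \eqref{e:tau}. Then $|\eta-\eta_{\mathrm{asym}}|\to0$ in probability as $L\to\infty$.
\end{theorem}

\noindent{\it Proof:} The ratio $(1+\SIR)/(1+\tau P_K)$ lies between $1$ and $Y_0=\SIR/(\tau P_K)$. Thus $|\eta-\eta_{\mathrm{asym}}|\le|\log_2Y_0|$, which tends to zero in probability by Theorem~\ref{t:SIR}. \hfill$\blacksquare$

\section{Insights and Implications}

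\subsection{Effect of the BS positions}

The receiver spends most of its degrees of freedom on mobiles at distances of order $\sqrt N$, and their path losses to the $K$ BSs are nearly equal. This does not order the rank-one terms of $R$, because $xx^\dagger-yy^\dagger$ is indefinite whenever $x$ and $y$ are linearly independent. The proof therefore compares distributions in Lemma~\ref{l:upper} and conditional means in Lemma~\ref{l:lower}. In the latter, the difference between the path losses acts as a white noise, which is negligible once the nearest mobiles have been nulled.

\subsection{Effect of the mobile positions}

Condition \eqref{e:density} asks only that a disk of radius $r$ about the origin contain $(1+o(1))\lambda\pi r^2$ mobiles, none of them located at a serving BS. Both theorems therefore hold for mobiles on a lattice, and for any point process that is independent of the fading and has this property almost surely. Random BS positions that are independent of the mobiles and the fading are handled by conditioning.

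\section{Summary and Conclusions}

We have proved the uplink limit theorems of \cite{GB} from two one-sided moment bounds. One comes from a trace identity, and the other from a scalar recursion in the number of antennas. The argument covers the full range of parameters in \cite{GB}, as well as non-Poisson placements of the mobiles. It relies on the Gaussian law of the fading, and we have not tried to extract a rate of convergence.

\appendices

\section{Proof of Lemma \ref{l:upper}}\label{app:upper}

Let $R_i=R-h_ih_i^\dagger$ and $\gamma_i=h_i^\dagger R_i^{-1}h_i$. By \eqref{e:SM},
\begin{align}\label{e:trace}
N=\mathrm{tr}(R^{-1}R)=\sum_{i=1}^\infty h_i^\dagger R^{-1}h_i=\sum_{i=1}^\infty\frac{\gamma_i}{1+\gamma_i}.
\end{align}
Given $R_i$, the vector $R_i^{-1/2}h_i$ is $\CN(0,T_i)$, where
\begin{align*}
T_i=R_i^{-1/2}\Sigma_iR_i^{-1/2}\succeq p_iR_i^{-1}\succeq p_iR^{-1}.
\end{align*}
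Its squared norm $\gamma_i$ thus has the same law as $g^\dagger T_ig$, which is at least $p_i\,g^\dagger R^{-1}g$. Taking expectations in \eqref{e:trace} yields
\begin{align}
N\ge\E\,\phi(g^\dagger R^{-1}g)=\E\,\phi\big(N\tau Y(g)\big).
\end{align}
By \eqref{e:phi}, for each $\epsilon\in(0,1)$ there is a constant $c_\epsilon$ such that $\phi(\beta)\ge(1-\epsilon)C\beta^\delta-c_\epsilon$ for all $\beta\ge0$. Since $C(N\tau)^\delta=N$, we obtain $(1-\epsilon)\E[Y(g)^\delta]\le1+c_\epsilon/N$. Let $L\to\infty$ and then $\epsilon\to0$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{l:lower}}\label{app:lower}

We compare the network with a single array of $d$ antennas in white noise. For an integer $m\ge0$ and a number $\zeta\ge0$, define
\begin{align}\label{e:Ad}
A_d=\zeta I_d+\sum_{i>m}p_i\,u_iu_i^\dagger,\qquad v_d=\E\left[\frac{1}{(A_d^{-1})_{11}}\right],
\end{align}
where the $u_i\sim\CN(0,I_d)$ are independent. Like $R$, the matrix $A_d$ is almost surely positive definite, even after a term is deleted. Its law is invariant under unitary conjugation. Hence, for any nonzero random vector $x$ independent of $A_d$,
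\begin{align}\label{e:inv}
\E\left[\frac{1}{x^\dagger A_d^{-1}x}\right]=v_d\,\E\|x\|^{-2}.
\end{align}

\begin{lemma}\label{l:rec}
Suppose that $\zeta\beta+\phi(\beta)\le\rho D$ for some $\beta>0$, $\rho\in(0,1)$ and integer $D\ge1$. Then for all $d>D$,
\begin{align}\label{e:vd}
v_d\le\max\Big\{\frac D\beta,\ \rho^{\,d-D-1}\Big(\zeta+\sum_{i>m}p_i\Big)\Big\}.
\end{align}
\end{lemma}
{\it Proof:} See Appendix~\ref{app:rec}.

Fix $\theta\in(0,1/3)$, and for large $L$ set
\begin{align*}
m=\lfloor\theta L\rfloor,\qquad d=K(L-m),\qquad \zeta=\sum_{i>m}(q_i-p_i).
\end{align*}
By \eqref{e:pq}, $\zeta=o(\sum_{i>m}p_i)=o(N^{1-\alpha/2})$.

First, let every BS null the $m$ nearest mobiles. That is, choose by Gram--Schmidt an $L\times(L-m)$ matrix $U_k$ whose columns are orthonormal and are orthogonal to the $k$-th blocks of $h_1,\dots,h_m$. Put $U=\diag(U_1,\dots,U_K)$ and $x=U^\dagger a$. For the other mobiles, we may realize the channels as
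\begin{align*}
h_i=\sqrt{p_i}\,g_i+e_i,\qquad g_i\sim\CN(0,I_N),\quad e_i\sim\CN(0,\Sigma_i-p_iI),\qquad i>m,
\end{align*}
with all these vectors independent of each other and of $a,h_1,\dots,h_m$. Given $a,h_1,\dots,h_m$, the vectors $u_i=U^\dagger g_i$ are independent and $\CN(0,I_d)$. The matrix $A_d$ built from them as in \eqref{e:Ad} is therefore independent of $x$.

Now use the receiver $w=UA_d^{-1}x/(x^\dagger A_d^{-1}x)$. It satisfies $w^\dagger a=1$ and $w^\dagger h_i=0$ for $i\le m$, and it does not depend on the $e_i$. The Cauchy--Schwarz inequality gives $1/(a^\dagger R^{-1}a)\le w^\dagger Rw$. Averaging over the $e_i$ alone and using $\Sigma_i-p_iI\preceq(q_i-p_i)I$, we get
\begin{align}\label{e:avg}
\E_e\left[\frac{1}{a^\dagger R^{-1}a}\right]\le\sum_{i>m}\E_e|w^\dagger h_i|^2\le\sum_{i>m}p_i|w^\dagger g_i|^2+\zeta\|w\|^2=\frac{1}{x^\dagger A_d^{-1}x}.
\end{align}
Let $s=\sum_k s_k$. We have $\|x\|^2=\sum_k s_k\chi_k$, where each $\chi_k$ is the squared norm of a $\CN(0,I_{L-m})$ vector. By convexity, $\|x\|^{-2}\le s^{-2}\sum_k s_k/\chi_k$, so \eqref{e:gamma} gives $\E\|x\|^{-2}\le1/(s(L-m-1))$. Combining this with \eqref{e:inv}, \eqref{e:avg} and $\E\|a\|^2=sL$,
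\begin{align}\label{e:reduce}
\E[1/Y(a)]\le\frac{L}{L-m-1}\,\tau v_d.
\end{align}

Finally, apply Lemma~\ref{l:rec} with
\begin{align*}
\beta=(1-3\theta)^{\alpha/2}N\tau,\qquad D=\lfloor(1-2\theta)N\rfloor,\qquad\rho=1-\theta.
\end{align*}
Here $\beta$ is of order $N^{\alpha/2}$, so $\zeta\beta=o(N)$, and \eqref{e:phi} gives $\zeta\beta+\phi(\beta)=(1-3\theta+o(1))N$. This is at most $\rho D$ for large $L$, because $1-3\theta<(1-\theta)(1-2\theta)$. Since $d-D\ge\theta N$, the second entry in \eqref{e:vd} is exponentially small in $N$, while the first is of order $N^{1-\alpha/2}$. Hence $\tau v_d\le\tau D/\beta\le(1-3\theta)^{-\alpha/2}$ for large $L$. By \eqref{e:reduce},
\begin{align*}
\limsup_{L\to\infty}\E[1/Y(a)]\le(1-\theta)^{-1}(1-3\theta)^{-\alpha/2},
\end{align*}
and letting $\theta\to0$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma \ref{l:rec}}\label{app:rec}

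Since $1/(A_d^{-1})_{11}\le(A_d)_{11}$, we have $v_d\le\zeta+\sum_{i>m}p_i$ for every $d$. By induction from $d=D+1$, it is enough to show that
\begin{align}\label{e:step}
v_{d+1}\le\rho\max\{v_d,\,D/\beta\}\qquad\text{for } d>D.
\end{align}

Build $A_{d+1}$ from $A_d$ by giving each $u_i$ a new, independent first coordinate $\xi_i\sim\CN(0,1)$. With $z=\sum_{i>m}p_i\bar\xi_iu_i$, the Schur complement formula reads
\begin{align*}
\frac{1}{(A_{d+1}^{-1})_{11}}=\zeta+\sum_{i>m}p_i|\xi_i|^2-z^\dagger A_d^{-1}z.
\end{align*}
Let $B_i=A_d-p_iu_iu_i^\dagger$ and $\gamma_i=p_iu_i^\dagger B_i^{-1}u_i$. Averaging first over the $\xi_i$, which removes the cross terms, and then using \eqref{e:SM},
\begin{align}\label{e:row}
v_{d+1}=\zeta+\sum_{i>m}p_i\,\E\big[1-p_iu_i^\dagger A_d^{-1}u_i\big]=\zeta+\sum_{i>m}\E\left[\frac{p_i}{1+\gamma_i}\right].
\end{align}
The matrix $B_i$ is independent of $u_i$, has a unitarily invariant law, and satisfies $B_i\preceq A_d$. Put $b=\min\{D/v_d,\beta\}$. As in \eqref{e:inv}, and by \eqref{e:gamma},
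\begin{align*}
\E\left[\frac1{\gamma_i}\right]=\frac{\E\|u_i\|^{-2}}{p_i}\,\E\left[\frac{1}{(B_i^{-1})_{11}}\right]\le\frac{v_d}{(d-1)p_i}\le\frac{1}{p_ib}.
\end{align*}
Now $1/(1+\gamma_i)$ is the increasing concave function $y/(1+y)$ of $y=1/\gamma_i$. Jensen's inequality in \eqref{e:row} therefore gives
\begin{align*}
v_{d+1}\le\zeta+\sum_{i>m}\frac{p_i}{1+p_ib}\le\frac{\zeta b+\phi(b)}{b}\le\frac{\zeta\beta+\phi(\beta)}{b}\le\frac{\rho D}{b}.
\end{align*}
As $D/b=\max\{v_d,D/\beta\}$, this is \eqref{e:step}. \hfill$\blacksquare$

\end{document}
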